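\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ho}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clos}{clos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title[Localization and ordering of zeros]{Localization and ordering of zeros in arbitrary Cauchy--de Branges spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abakumov, Baranov and Belov proved that if the zeros of the Cauchy transforms of a discrete planar measure are localized near its support, and the support is power separated, then the attraction sets are ordered by inclusion. We remove the separation hypothesis and put no growth restriction in its place. The attraction sets always form a countable well-ordered chain, and on a lacunary support every such chain occurs. Moreover, for an arbitrary discrete measure we show that the zero sets are ordered up to small perturbations if and only if a weak form of polynomial density holds.
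\end{abstract}

\maketitle

\section{Introduction and main results}

A sum of simple fractions with very small coefficients tends to have its zeros close to its poles. E.~Abakumov, A.~Baranov and Yu.~Belov studied this effect for real poles in \cite{abb} and for complex poles in \cite{loc}. They discovered that the sets of poles which can attract the zeros are ordered by inclusion. Both papers assume that the poles are power separated. In \cite{loc} this gives access to entire functions of finite order and to estimates of canonical products, on which the proofs rely.

Here we treat arbitrary sequences of poles. We prove the ordering theorem in this generality, find a necessary and sufficient condition for the zero sets to be ordered, and determine which orders occur.

\subsection{The spaces}
Let $T=\{t_n\}_{n\in\NN}$ be a sequence of distinct complex numbers tending to infinity. After an affine change of variable we may assume that $|t_n|\ge2$. Let $\mu=\sum_n\mu_n\delta_{t_n}$, where $\mu_n>0$ and $\sum_n\mu_n|t_n|^{-2}<\infty$. Let $A$ be an entire function, possibly of infinite order, with simple zeros at $T$ and no other zeros. The {\it Cauchy--de Branges space} $\ho=\ho(T,A,\mu)$ (see \cite{bms,abb1}) consists of the entire functions
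\begin{equation}\label{def}
F(z)=A(z)\sum_n\frac{a_n\mu_n^{1/2}}{z-t_n},\qquad \|F\|^2=\sum_n|a_n|^2<\infty .
\end{equation}
It has the {\it division property}: if $F\in\ho$ and $F(w)=0$, then $F/(z-w)\in\ho$. By a {\it zero set} we mean the set $\ZZ_F$ of zeros of a nonzero $F\in\ho$. Zeros are always counted with multiplicities, and $D(z,r)$ denotes an open disc.

\subsection{Localization and its equivalent forms}

\begin{definition}[\cite{loc}]\label{dloc}
The space $\ho$ has the {\it localization property} if there are disjoint discs $D_n=D(t_n,r_n)$, $r_n\to0$, such that every nonzero $F\in\ho$ has finitely many zeros outside $\bigcup_nD_n$, and at most one zero in $D_n$ for all large $n$. If ``at most one'' can be replaced by ``exactly one'', the localization is called {\it strong}.
\end{definition}

The sequence $T$ is {\it power separated} if $d_n:=\dist(t_n,T\setminus\{t_n\})\ge c|t_n|^{-N}$ for some $c,N>0$. For such $T$, the following conditions are equivalent by \cite[Theorem 1.1]{loc}:
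\begin{itemize}
\item[(L1)] $\ho$ has the localization property;
\item[(L2)] some unbounded set has finite intersection with every zero set;
\item[(L3)] for each $M>0$, every zero set has finitely many points outside $\bigcup_nD(t_n,|t_n|^{-M})$;
\item[(L4)] every zero set has finitely many multiple points.
\end{itemize}
For general $T$ the decisive condition turns out to be a different one:
\begin{itemize}
\item[(P)] {\it if $z^kg\in L^2(\mu)$ and $\int z^kg\,d\mu=0$ for all $k\ge0$, then $g=0$.}
\end{itemize}
This is a weak form of polynomial density. For $F$ as in \eqref{def}, we have $zF\in\ho$ if and only if $\{t_na_n\}\in\ell^2$ and $\sum_na_n\mu_n^{1/2}=0$, and then $zF$ has the coefficients $t_na_n$. So (P) says that {\it there is no nonzero $F$ with $z^kF\in\ho$ for all $k\ge0$}.

When $T$ is not separated, it is natural to count zeros in small clusters. For a discrete set $Z$ with multiplicities, let $Z(\Omega)$ be the number of its points in $\Omega$. Let $\gamma$ denote analytic capacity.

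\begin{definition}
An open set $E$ is {\it thin} if $\gamma(E\cap\{R\le|z|\le2R\})=O(R^{-M})$, $R\to\infty$, for every $M$. We write $Z\preceq W$ if some thin set $E$ contains all but finitely many points of $Z$, and $Z(\Omega)\le W(\Omega)$ for all but finitely many components $\Omega$ of $E$. We write $Z\sim W$ if $Z\preceq W$ and $W\preceq Z$.
\end{definition}

We will see in Section \ref{sthin} that $\preceq$ is transitive and has a simple meaning. If $Z\preceq W$, then, after deleting finitely many points of $Z$, there is an injection $\iota:Z\to W$ with
\begin{equation}\label{match}
|z-\iota(z)|=O(|z|^{-M}),\quad z\to\infty,\qquad\text{for every } M.
\end{equation}
The converse holds when $W$ has finite convergence exponent.

A {\it chain of type $\kappa$} is a family $\{T_\xi\}_{\xi<\kappa}$ of subsets of $T$, indexed by a finite or countable ordinal $\kappa\ge1$, such that $T_0=T$ and, for $\xi<\eta$, the set $T_\eta\setminus T_\xi$ is finite while $T_\xi\setminus T_\eta$ is infinite. Our main result needs no hypothesis on $T$ or $\mu$.

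\begin{theorem}\label{main}
For any Cauchy--de Branges space the following are equivalent:
\begin{enumerate}
\item[(i)] condition {\rm (P)} holds;
\item[(ii)] for any two zero sets $Z,W$, either $Z\preceq W$ or $W\preceq Z$;
\item[(iii)] the zero sets form at most countably many classes with respect to $\sim$;
\item[(iv)] there is a chain $\{T_\xi\}_{\xi<\kappa}$ such that every zero set is equivalent to exactly one $T_\xi$, and every $T_\xi$ is equivalent to a zero set.
\end{enumerate}
\end{theorem}

The next theorem relates (P) to the earlier conditions and gives the exact range in which these are equivalent.

\begin{theorem}\label{forms}
{\rm (a)} For any $T$, each of {\rm (L1), (L2), (L4)} implies {\rm (P)}, and {\rm (P)} implies {\rm (L3)}.

{\rm (b)} Conditions {\rm (P), (L2), (L3)} are equivalent for all measures $\mu$ on $T$ if and only if $\CC\setminus\bigcup_nD(t_n,|t_n|^{-M})$ is unbounded for some $M$. This is so whenever $T$ has finite convergence exponent.

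{\rm (c)} If $T$ is power separated, then {\rm (P)} is equivalent to each of {\rm (L1)--(L4)}. If it is not, then some measure on $T$ satisfies {\rm (L2)} but neither {\rm (L1)} nor {\rm (L4)}.
\end{theorem}

Thus, already for power separated $T$, we obtain a criterion for localization in terms of $\mu$ and a converse to the ordering theorem of \cite{loc}.

\subsection{Attraction sets}
Suppose that $\ho$ has the localization property. The {\it attraction set} of a nonzero $F\in\ho$ is the set $T_F$ of those $t_n$ for which $F$ has a zero in $D_n$. By \cite[Theorem 1.3]{loc}, for power separated $T$ any two attraction sets are comparable by inclusion up to finite sets. The relation $\preceq$ does not distinguish very close points of $T$, so for general $T$ this statement needs its own proof.

\begin{theorem}\label{ordering}
Let $T$ be arbitrary and let $\ho$ have the localization property. Then, up to finite sets, the attraction sets do not depend on the choice of the discs and form a chain. In particular, they are well ordered by reverse inclusion, and there are at most countably many of them.
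\end{theorem}

The type of this chain is the ordinal $\kappa$ of Theorem \ref{main}. When finite, it is the type of localization in the sense of \cite{abb,loc}. No further restriction on the chain holds in general.

\begin{theorem}\label{converse}
Let $T$ be lacunary, that is, $\inf_n|t_{n+1}/t_n|>1$. For every chain of subsets of $T$ there is a measure $\mu$ such that $\ho(T,A,\mu)$ has the localization property and its attraction sets are, up to finite sets, exactly the members of the chain.
\end{theorem}

\subsection{Strong localization}
For power separated $T$, strong localization is equivalent to polynomial density \cite[Theorem 1.2]{loc}. The general statement is as follows.

\begin{theorem}\label{strong}
Let $T$ be arbitrary.

{\rm (a)} All zero sets are equivalent to $T$ if and only if the polynomials form a dense subset of $L^2(\mu)$.

{\rm (b)} The space $\ho$ has the strong localization property if and only if the polynomials form a dense subset of $L^2(\mu)$ and
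\begin{equation}\label{sep}
\sup_m\sum_{n\ne m}\frac{\mu_n|t_n|^M}{|t_m-t_n|^2}<\infty\qquad\text{for every } M>0.
\end{equation}
\end{theorem}

For $T$ that is not power separated, we do not obtain a criterion in terms of $\mu$ for (L1) itself.

The proofs use a transfinite sequence of subspaces, obtained by repeatedly closing the domain of multiplication by $z$. Its finite steps were studied by Baranov \cite{bar}. For real power separated $T$, localization was characterized in \cite{abb} by the presence of steps of codimension one throughout the de Branges chain, and the order of attraction sets was related to that chain. So in that case the well-ordering is essentially contained in \cite{abb}. In place of growth estimates we use X.~Tolsa's theorem on analytic capacity \cite{tol}. The idea of applying it to quotients of Cauchy transforms appears in the work of A.~Aleman, S.~Richter and C.~Sundberg \cite{ars}.

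\section{Thin sets and Cauchy transforms}\label{sthin}

Put $\Ca\sigma(w)=\int(w-t)^{-1}d\sigma(t)$. The analytic capacity of a general set is the supremum of the capacities of its compact subsets. A disc of radius $r$ has capacity $r$, and a continuum of diameter $d$ has capacity at least $d/4$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{tol}}]\label{tolsa}
There is an absolute constant $C$ such that $\gamma(K)\le C\sup\tau(K)$ for every compact $K$, where the supremum is over positive measures $\tau$ on $K$ with $|\Ca\tau|\le1$ a.e.\ in $\CC$. Also, $\gamma(\bigcup_iE_i)\le C\sum_i\gamma(E_i)$ for any sequence of Borel sets.
\end{theorem}

For an integer $N\ge0$, call an open set $E$ {\it $N$-thin} if $\gamma(E\cap\{R\le|z|\le2R\})=o(R^{1-N})$. By Theorem \ref{tolsa}, finite unions of $N$-thin sets are $N$-thin, and every sequence tending to infinity has a thin neighbourhood.

Let $E$ be $N$-thin and let $\Omega_z$ be its component containing $z$. Then
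\begin{equation}\label{diam}
\operatorname{diam}\Omega_z=o(|z|^{1-N}),\qquad z\to\infty,\ z\in E.
\end{equation}
Indeed, let $|z|=3R/2$ and $r\le R/2$. If $\Omega_z\not\subset D(z,r)$, then $E\cap\{R\le|\zeta|\le2R\}$ contains an arc of diameter at least $r$, and so has capacity at least $r/4$. In particular, the components of $E$ are bounded and $\CC\setminus E$ is unbounded. The maximum principle in the components gives the following fact.
\begin{itemize}
\item[(M)] Let $\psi$ be analytic for large $|z|$. If $\psi(z)$ is bounded (tends to zero) as $z\to\infty$ outside a $0$-thin set, then it is bounded (tends to zero) as $z\to\infty$.
\end{itemize}

A $0$-thin set $E$ is a {\it witness} for the pair $(Z,W)$ if it contains all but finitely many points of $Z$, and $Z(\Omega)\le W(\Omega)$ for all but finitely many of its components. A larger $0$-thin set is again a witness. Taking unions, we see that $\preceq$ is transitive. Given a thin witness, we match points inside its components and get \eqref{match} from \eqref{diam}. Conversely, if \eqref{match} holds and $W$ has finite convergence exponent, then the union of the discs $D(\iota(z),|z-\iota(z)|+e^{-|z|})$ is a thin witness.

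\begin{lemma}\label{glue}
Suppose that each of at most countably many pairs $(Z_i,W_i)$ has an $N$-thin witness for every $N$. Then these pairs have a common thin witness.
\end{lemma}

\begin{proof}
Let $E_N$ be a common $N$-thin witness for the pairs with $i\le N$. For $N\ge2$ let $U_N$ be the union of $D(0,R_N)$ and of all components of $E_{N-1}\cup E_N$ that meet this disc. We choose $R_N>4R_{N-1}$ so large that:
\begin{itemize}
\item $U_N\subset D(0,2R_N)$, which is possible by \eqref{diam};
\item the exceptional points and components for $E_N$ and the pairs with $i\le N$ lie in $D(0,R_N)$;
\item $\gamma(E_N\cap\{R\le|z|\le2R\})\le R^{1-N}$ for $R\ge R_N/2$.
\end{itemize}
The sets $E_N\cap(U_{N+1}\setminus U_N)$ are disjoint, and each is a union of components of $E_N$. Let $E$ be their union. An annulus $\{R\le|z|\le2R\}$ meets at most two of them, and their indices tend to infinity with $R$. Hence $E$ is thin. For fixed $i$, all points of $Z_i$ outside the bounded set $U_{i+1}$ lie in $E$, and all components of $E$ outside $U_{i+1}$ satisfy $Z_i(\Omega)\le W_i(\Omega)$. Only finitely many other components contain points of $Z_i$.
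\end{proof}

\begin{lemma}\label{cauchy}
Let $\sigma$ be a complex measure on $T$ with $\int|t|^Nd|\sigma|<\infty$, and let $\eps>0$. Then $|w\,\Ca\sigma(w)-\sigma(\CC)|\le\eps$ outside an $N$-thin set containing $T$.
\end{lemma}

\begin{proof}
We first recall the known weak type estimate: if $\sigma_0$ has finite support $S$, then
\begin{equation}\label{weak}
\gamma(\{w\notin S:|\Ca\sigma_0(w)|>\lambda\})\lesssim\|\sigma_0\|/\lambda .
\end{equation}
This set is covered by the four sets $\{w\notin S:\operatorname{Re}(i^k\Ca\sigma_0(w))>\lambda/2\}$. If $K$ is a compact subset of one of them and $\tau$ is as in Theorem \ref{tolsa}, then $|\Ca\tau|\le1$ on $S$ by continuity, and
$\lambda\tau(K)/2\le|\int\Ca\sigma_0\,d\tau|=|\int\Ca\tau\,d\sigma_0|\le\|\sigma_0\|$. So \eqref{weak} follows from Theorem \ref{tolsa}.

Now $w\,\Ca\sigma(w)-\sigma(\CC)=\int t(w-t)^{-1}d\sigma(t)$. For $R\le|w|\le2R$, the integral over $\{|t|<R/2\}\cup\{|t|>4R\}$ is at most $2\int\min(|t|/R,1)\,d|\sigma|=o(1)$ in modulus. The rest is the Cauchy transform of a finitely supported measure of norm $o(R^{1-N})$. It remains to apply \eqref{weak} with $\lambda=\eps/2$ and to add a thin neighbourhood of $T$.
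\end{proof}

\section{A transfinite sequence of subspaces}

The functions $e_n=\mu_n^{1/2}A/(z-t_n)$ form an orthonormal basis of $\ho$, and
\begin{equation}\label{coef}
\langle F,e_n\rangle=\frac{F(t_n)}{A'(t_n)\mu_n^{1/2}}.
\end{equation}
Thus the norm of $\ho$ is that of $L^2(\nu)$, where $\nu=\sum_n|A'(t_n)|^{-2}\mu_n^{-1}\delta_{t_n}$. As in de Branges' proof of his ordering theorem \cite{br}, for $F,G,v\in\ho$ and $w\notin T$ we consider
\begin{equation}\label{br}
\begin{aligned}
{}[F,G]_v(w)&:=\Big\langle\frac{G(z)F(w)-F(z)G(w)}{z-w},\,v\Big\rangle\\
&\phantom{:}=G(w)\,\Ca(F\bar v\nu)(w)-F(w)\,\Ca(G\bar v\nu)(w).
\end{aligned}
\end{equation}
The residues at $T$ cancel, so this function is entire. If $G=(z-\lambda)^mG_1$ with $G_1\in\ho$, then
\begin{equation}\label{div}
[F,G]_v(w)=F(w)\sum_{k=1}^m(w-\lambda)^{k-1}\Big\langle\frac{G}{(z-\lambda)^k},v\Big\rangle+(w-\lambda)^m[F,G_1]_v(w).
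\end{equation}
To see this, add and subtract $(w-\lambda)^mG_1(z)F(w)$ in the numerator in \eqref{br}.

We call a closed subspace $\KK\subset\ho$ {\it nearly invariant} if it has the division property at every point. If $\KK\ne\{0\}$, its elements then have no common zeros. Put $\DD(\KK)=\{F\in\KK:zF\in\KK\}$. If $F\in\KK$ and $F(w)=0$, then $F/(z-w)\in\DD(\KK)$. Hence $\clos\DD(\KK)$ is nearly invariant as well.

\begin{lemma}\label{quot}
Let $\KK$ be nearly invariant and $u\perp\DD(\KK)$. If $F,G\in\KK$, $\langle F,u\rangle=1$ and $z^NF,z^NG\in\ho$, then outside an $N$-thin set $F$ has no zeros and $|G/F-\langle G,u\rangle|\le1/2$. Moreover, $\clos\DD(\KK)$ has codimension at most one in $\KK$.
\end{lemma}

\begin{proof}
The quotient in \eqref{br} belongs to $\DD(\KK)$, so $[F,G]_u=0$. Thus $G/F=\Ca(G\bar u\nu)/\Ca(F\bar u\nu)$, and Lemma \ref{cauchy} gives the first claim. If $u_1,u_2\in\KK$ were orthonormal and orthogonal to $\DD(\KK)$, we would have both $|u_1/u_2|\le1/2$ and $|u_2/u_1|\le1/2$ outside a $0$-thin set.
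\end{proof}

Define nearly invariant subspaces by
$$
\ho_0=\ho,\qquad\ho_{\alpha+1}=\clos\DD(\ho_\alpha),\qquad\ho_\beta=\bigcap_{\alpha<\beta}\ho_\alpha\quad\text{for limit ordinals }\beta.
$$
Let $\theta$ be the least ordinal with $\ho_{\theta+1}=\ho_\theta$. It is countable because $\ho$ is separable. By Lemma \ref{quot}, $\dim(\ho_\alpha\ominus\ho_{\alpha+1})=1$ for $\alpha<\theta$.

\begin{lemma}
If {\rm (P)} holds, then $\ho_\theta=\{0\}$.
\end{lemma}

\begin{proof}
We use the standard Mittag-Leffler argument. Suppose that $\KK=\ho_\theta\ne\{0\}$. Equip $X_k=\{F\in\KK:z^kF\in\KK\}$ with the norm $\|z^kF\|$. These spaces decrease and the norms increase with $k$. Multiplication by $z^k$ maps $X_k$ isometrically onto the subspace $\KK_k$ of functions in $\KK$ vanishing to order $k$ at $0$, and it maps $X_{k+1}$ onto $\KK_k\cap\DD(\KK)$. Since $\DD(\KK)$ is dense in $\KK$, and $\KK_k$ is closed and of finite codimension, this intersection is dense in $\KK_k$. So $X_k$ is complete and $X_{k+1}$ is dense in it.

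Choose $F_k\in X_k$ with $\|F_0\|=1$ and $\|z^k(F_{k+1}-F_k)\|\le2^{-k-2}$. The limit of $F_k$ is nonzero and lies in every $X_k$, contrary to (P).
\end{proof}

Under (P), every nonzero $F\in\ho$ therefore has a {\it rank} $\rho(F)$: the ordinal $\alpha<\theta$ with $F\in\ho_\alpha\setminus\ho_{\alpha+1}$. Note that $\ho_\alpha=\CC F+\ho_{\alpha+1}$. We write $\omega$ for the first infinite ordinal and put $\ell_k(F)=\sum_na_n\mu_n^{1/2}t_n^k$ whenever the series converges absolutely.

\begin{lemma}\label{rank}
Assume {\rm (P)}.

{\rm (a)} If $F\ne0$ and $F(\lambda)=0$, then $\rho(F/(z-\lambda))=\rho(F)+1$.

{\rm (b)} The polynomials belong to $L^2(\mu)$. They are dense there if and only if $\ho_\omega=\{0\}$.
\end{lemma}

\begin{proof}
(a) Let $\alpha=\rho(F)$ and $F_1=F/(z-\lambda)\in\ho_{\alpha+1}$. For $G\in\DD(\ho_\alpha)$ write $(z-\lambda)G=cF+G_1$ with $G_1\in\ho_{\alpha+1}$. Then $G_1(\lambda)=0$, whence $G-cF_1\in\ho_{\alpha+2}$. So $F_1\in\ho_{\alpha+2}$ would give $\ho_{\alpha+1}=\ho_{\alpha+2}$, and thus $\ho_{\alpha+1}=\{0\}$, which is false.

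(b) (Compare \cite[Theorem 1.8]{bar}.) It suffices to show by induction that $z^{k-1}\in L^2(\mu)$ and $\ho_k=\bigcap_{0\le j<k}\ker\ell_j$. This is true for $k=0$; assume it for $k$. The functional $\ell_k$ is defined on the dense subspace $Y=\{F:\{t_na_n\}\in\ell^2\}$. The space $Y\cap\ho_k$ is dense in $\ho_k$, and the kernel of $\ell_k$ on it is $\DD(\ho_k)$, which is not dense. So $\ell_k$ is bounded on $Y\cap\ho_k$. Since $\ho_k$ is closed and of finite codimension, $\ell_k$ is bounded on $Y$. Hence $z^k\in L^2(\mu)$ and $\ho_{k+1}=\ho_k\cap\ker\ell_k$.
\end{proof}

As a by-product we get an analogue of de Branges' ordering theorem. Nearly invariant subspaces need not be ordered in general \cite{abb1}. The case of power separated $T$ and dense polynomials is \cite[Theorem 1.9]{bar}.

\begin{proposition}
If {\rm (P)} holds, then every nearly invariant subspace is one of the $\ho_\alpha$.
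\end{proposition}

\begin{proof}
Let $\KK\ne\{0\}$ be nearly invariant, let $F\in\KK$ have the least rank $\alpha$, and let $v\in\ho_\alpha\ominus\KK$. For $G\in\ho_\alpha$, the function $[F,G]_v/F$ is entire, by \eqref{div} with $F$ and $G$ interchanged. By \eqref{br} and Lemmas \ref{cauchy} and \ref{quot}, it is $O(1/|w|)$ outside a $0$-thin set. By (M), it vanishes identically. Hence $F(w)\langle G,v\rangle=[F,(z-w)G]_v(w)=0$ for all $G\in\DD(\ho_\alpha)$ and $w\notin T$. So $v$ is orthogonal to $\ho_{\alpha+1}$ and to $F$, that is, $v=0$.
\end{proof}

\section{Equivalent forms of localization}

\subsection{Key proposition}
In this subsection we assume (P). To compare the zeros of $G$ with those of $F$, we construct an entire multiple of $G$ that is close to $F$ outside a small set.

\begin{proposition}\label{key}
Let $\rho(F)\le\rho(G)$ and $z^NF,z^NG\in\ho$. Then there are an entire function $\Phi$ divisible by $G$ and an $N$-thin set $E\supset\ZZ_F$ such that, outside $E$, the quotient $G/F$ is bounded and $|\Phi/F-1|\le1/2$. Consequently, $\ZZ_\Phi\subset E$ and
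\begin{equation}\label{count}
\ZZ_G(\Omega)\le\ZZ_\Phi(\Omega)=\ZZ_F(\Omega)\qquad\text{for every component $\Omega$ of $E$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{quot} with $\KK=\ho_{\rho(F)}$, the quotient $G/F$ is bounded outside an $N$-thin set. If $G$ has no zeros, take $\Phi=F$. Otherwise let $G(\lambda_0)=0$ and $\beta=\rho(G)$. By Lemma \ref{rank}(a) there is $v\perp\ho_{\beta+2}$ with $\langle G/(z-\lambda_0),v\rangle=1$.

Let $\lambda$ be any zero of $G$, of multiplicity $m$. The functions $G/(z-\lambda)^k$, $2\le k\le m$, lie in $\ho_{\beta+2}$. So does
$$
\frac G{z-\lambda}-\frac G{z-\lambda_0}=\frac{(\lambda-\lambda_0)G}{(z-\lambda)(z-\lambda_0)}.
$$
Hence the sum over $k$ in \eqref{div} equals $1$, and $\Phi:=F-[F,G]_v$ vanishes at $\lambda$ to order at least $m$. Thus $G$ divides $\Phi$. By \eqref{br} and Lemma \ref{cauchy},
$$
\frac\Phi F-1=\Ca(G\bar v\nu)-\frac GF\,\Ca(F\bar v\nu)=O(1/|w|)
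$$
outside an $N$-thin set. Adding a large disc to this set, we obtain $E$. Rouch\'e's theorem, which is valid in any bounded open set, gives \eqref{count}.
\end{proof}

\begin{corollary}\label{comp}
If $\rho(F)\le\rho(G)$, then $\ZZ_G\preceq\ZZ_F$. In this case $\ZZ_G\sim\ZZ_F$ if and only if $\rho(G)<\rho(F)+\omega$.
\end{corollary}

\begin{proof}
{\bf Step 1.} For the first claim we may assume that $\ZZ_G$ is infinite. Then so is $\ZZ_F$, by \eqref{count} with $N=0$. Given $N$, divide $F$ and $G$ by polynomial factors $p$ and $q$ of degree $N$. By Lemma \ref{rank}(a), Proposition \ref{key} applies to $F/p$ and $G/q$ with this $N$. It gives an $N$-thin witness for $(\ZZ_G,\ZZ_F)$. Now apply Lemma \ref{glue}.

{\bf Step 2.} Let $\rho(G)=\rho(F)+k$ with $k$ finite. If $\ZZ_F$ is finite, then $\ZZ_F\preceq\ZZ_G$ trivially. Otherwise $\rho(F/p)=\rho(G)$ for a polynomial factor $p$ of degree $k$, and $\ZZ_F\preceq\ZZ_G$ by Step 1.

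{\bf Step 3.} Conversely, let $\ZZ_F\preceq\ZZ_G$. Take $\Phi$ and $E$ from Proposition \ref{key} with $N=0$, and enlarge $E$ to a witness for $(\ZZ_F,\ZZ_G)$. Then \eqref{count} still holds, and shows that $G/\Phi$ has finitely many poles. This function is bounded outside $E$, so it is rational by (M). Hence, for some $k\in\NN$,
\begin{equation}\label{low}
|G(z)/F(z)|\gtrsim|z|^{-k},\qquad z\to\infty,\ z\notin E.
\end{equation}
Suppose that $\rho(G)\ge\alpha+\omega$, where $\alpha=\rho(F)$. Then $\ho_{\alpha+1}$ is infinite-dimensional, so some $k+1$ point evaluations are linearly independent on it. Hence some $F_1\in F+\ho_{\alpha+1}$ has a polynomial factor $p$ of degree $k+1$. We have $\rho(F_1)=\alpha$ and $\rho(F_1/p)<\rho(G)$. By Proposition \ref{key}, both $F_1/F$ and $pG/F_1$ are bounded outside a $0$-thin set. This contradicts \eqref{low}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
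When (P) fails, zeros can be added freely.

\begin{lemma}\label{free}
Suppose that {\rm (P)} fails and $S\subset\CC$ is unbounded. Then there are $F\ne0$ and $s_k\in S$ with $|s_{k+1}|\ge2|s_k|>0$ such that $F\prod_k(1-z/s_k)^{m_k}\in\ho$ for every choice of $m_k\in\{0,1,2\}$.
\end{lemma}

\begin{proof}
Let $F\ne0$ and $z^jF\in\ho$ for all $j$. Choose $s_k$ successively so large that the norm of $F\prod_{j\le k}(1+|z/s_j|)^2$ in $L^2(\nu)$ stays below $2\|F\|$. The partial products belong to $\ho$, and they converge in $L^2(\nu)$ by dominated convergence.
\end{proof}

{\bf (i) $\Longrightarrow$ (iv).} Every ordinal is uniquely of the form $\omega\xi+k$ with $k$ finite. Let $\kappa$ be the least ordinal with $\omega\kappa\ge\theta$. For $\xi<\kappa$ choose $F_\xi$ of rank $\omega\xi$. Since the $e_n$ span $\ho$, we may take one of them as $F_0$, so that $\ZZ_{F_0}$ is $T$ without one point. By Corollary \ref{comp}, each zero set is equivalent to exactly one $\ZZ_{F_\xi}$. By the same corollary and Lemma \ref{glue}, the pairs $(\ZZ_{F_\eta},\ZZ_{F_\xi})$, $\xi\le\eta$, have a common thin witness $E\supset T$.

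Put $T_0=T$. For $\xi>0$ form $T_\xi$ by taking, in each component $\Omega$ of $E$, the first $\ZZ_{F_\xi}(\Omega)$ points of $T\cap\Omega$. There are enough points in all but finitely many components, and in the remaining ones we take none. Then $T_\xi\sim\ZZ_{F_\xi}$. For $\xi<\eta$, the set $T_\eta\setminus T_\xi$ is finite by the choice of $E$, and $T_\xi\setminus T_\eta$ is infinite because $T_\xi\not\sim T_\eta$.
\medskip

The implications {\bf (iv) $\Longrightarrow$ (ii)} and {\bf (iv) $\Longrightarrow$ (iii)} are immediate.
\medskip

{\bf (ii) or (iii) $\Longrightarrow$ (i).} Suppose that (P) fails, and apply Lemma \ref{free} with $S=\CC$. For each $\Lambda\subset\{s_k\}$, adding $\Lambda$ to $\ZZ_F$ gives a zero set $Z_\Lambda$. If $Z_\Lambda\preceq Z_{\Lambda'}$, then $\Lambda(\Omega)\le\Lambda'(\Omega)$ for all but finitely many components of a witness. By \eqref{diam}, a distant component contains at most one $s_k$. Hence $\Lambda\setminus\Lambda'$ is finite. So there are incomparable zero sets, and there are uncountably many classes. \qed

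\subsection{Proof of Theorem \ref{forms}}
(a) Condition (L1) implies (L4). It also implies (L2), since $\CC\setminus\bigcup_nD_n$ contains all the circles $\partial D_n$. Each of (L2) and (L4) implies (P) by Lemma \ref{free}. Under (P) we have $\ZZ_F\preceq T$, and \eqref{match} gives (L3).

(b) If the set in question is unbounded for some $M$, then (L3) implies (L2). This is the case when $\sum_n|t_n|^{-M}<\infty$. If the set is bounded for all $M$, then (L3) holds for every $\mu$, whereas (P) fails whenever $\mu(\CC)=\infty$, by Lemma \ref{rank}(b).

(c) Let $d_n\ge c|t_n|^{-N}$. The discs $D(t_n,c|t_n|^{-N}/3)$ are disjoint, so (b) applies. Under (P), the injection \eqref{match} of $\ZZ_F$ into $T$ shows that (L1) holds with these discs. This proves the first statement. The second is proved in Subsection \ref{exsep}. \qed

\section{Ordering theorem for attraction sets}

Throughout this section $\ho$ has the localization property with discs $D_n$, and $\Sigma=\CC\setminus\bigcup_nD_n$. Then (P) holds. Let $\Pi_\alpha$ be the orthogonal projection onto $\ho_\alpha$. We will show that, up to a Hilbert--Schmidt operator, it is the coordinate projection given by an attraction set. The first lemma uses an argument familiar from the theory of overcomplete sequences (see \cite{fz}).

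\begin{lemma}\label{major}
Let $\rho(F)=\alpha$. There are $C$ and $R_0$ such that, for $w\in\Sigma$ with $|w|\ge R_0$, we have $F(w)\ne0$ and
$$
|G(w)|\le C\|G\|\,|F(w)|,\qquad G\in\ho_\alpha .
$$
\end{lemma}

\begin{proof}
Let $k_w$ be the normalized reproducing kernel of $\ho_\alpha$. For $G\in\DD(\ho_\alpha)$ we have $\langle G,k_w\rangle=\langle zG,k_w\rangle/w$. Hence $\langle G,k_w\rangle\to0$ as $w\to\infty$ for all $G\in\ho_{\alpha+1}$. If the lemma fails, then also $\langle F,k_{w_j}\rangle\to0$ for some $w_j\in\Sigma$, $w_j\to\infty$. So $k_{w_j}\to0$ weakly, and a subsequence of $\{k_{w_j}\}$ is a Riesz sequence. An element of its biorthogonal system is a nonzero function with infinitely many zeros in $\Sigma$, a contradiction.
\end{proof}

\begin{proposition}\label{hs}
If $\rho(F)=\alpha$, then
$$
\sum_{t_n\notin T_F}\|\Pi_\alpha e_n\|^2+\sum_{t_n\in T_F}\|e_n-\Pi_\alpha e_n\|^2<\infty .
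$$
\end{proposition}

\begin{proof}
Put $a_n=\langle F,e_n\rangle$.

{\bf Step 1.} Let $t_n\notin T_F$ with $n$ large. By the maximum principle in $D_n$, the inequality of Lemma \ref{major} holds at $w=t_n$. By \eqref{coef}, this means that $\|\Pi_\alpha e_n\|\le C|a_n|$. So the first sum is finite.

{\bf Step 2.} We may now assume that $T_F$ is infinite. Lemma \ref{major}, applied to $F/(z-\lambda)$ with $\lambda\in\ZZ_F$, gives $C$ and $R_0$ such that $F(w)\ne0$ and
\begin{equation}\label{maj1}
|G(w)/F(w)|\le C\|G\|/|w|,\qquad G\in\ho_{\alpha+1},\ w\in\Sigma,\ |w|\ge R_0.
\end{equation}
Fix $R>\max(R_0,3C\|F\|)$ so large that each $D_n$ disjoint from $D(0,R)$ contains at most one zero of $F$. Let $J$ be the set of indices of those among these discs that do contain a zero, and denote this zero by $z_n$. For $n\in J$ put
$$
G_n=\frac{x_nF}{z-z_n}\in\ho_{\alpha+1},
$$
where $x_n$ is chosen so that $\langle G_n,e_n\rangle=1$. This is possible since $F/(z-z_n)$ has no zeros in $D_n$. For $m\ne n$ we have $\langle G_n,e_m\rangle=x_na_m/(t_m-z_n)$.

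Let $I\subset J$ be finite, and let $V$ be the norm of the map $c\mapsto\sum_{n\in I}c_nG_n$ from $\ell^2(I)$ to $\ho$. By \eqref{maj1},
$$
\sum_{n\in I}\frac{|x_n|^2}{|w-z_n|^2}\le\frac{C^2V^2}{R^2},\qquad w\in\Sigma,\ |w|\ge R.
$$
It follows that
\begin{equation}\label{rows}
\sum_{n\in I\setminus\{m\}}\frac{|x_n|^2}{|t_m-z_n|^2}\le\frac{C^2V^2}{R^2}\qquad\text{for every } m.
\end{equation}
Indeed, if $D_m$ is disjoint from $D(0,R)$, apply the maximum principle for subharmonic functions in $D_m$. Otherwise apply it in the union of $D(0,R)$ and of all the discs $D_j$ that meet $D(0,R)$. In both cases the boundary lies in $\Sigma\cap\{|w|\ge R\}$, and the points $z_n$, $n\in I\setminus\{m\}$, lie outside the closure.

{\bf Step 3.} Multiplying \eqref{rows} by $|a_m|^2$ and summing over $m$, we get
$$
\sum_{n\in I}\|G_n-e_n\|^2\le\frac{C^2V^2\|F\|^2}{R^2}\le\frac{V^2}9 .
$$
Therefore $V\le1+V/3$, that is, $V\le3/2$ for every $I$. So $\sum_{n\in J}\|G_n-e_n\|^2\le1/4$. Since $G_n\in\ho_\alpha$, and $J$ omits only finitely many indices with $t_n\in T_F$, the second sum is finite.
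\end{proof}

\begin{proof}[Proof of Theorem \ref{ordering}]
By Proposition \ref{hs}, $T_F$ coincides up to a finite set with
$$
S_\alpha=\{t_n:\|\Pi_\alpha e_n\|>1/2\},\qquad\alpha=\rho(F).
$$
The sets $S_\alpha$ do not depend on the discs, they decrease with $\alpha$, and $S_0=T$. Let $\alpha\le\beta<\theta$. By the same proposition, $S_\alpha\setminus S_\beta$ is finite if and only if the projection $\Pi_\alpha-\Pi_\beta$ is Hilbert--Schmidt, that is, if and only if $\beta<\alpha+\omega$. So $\{S_{\omega\xi}\}_{\xi<\kappa}$ is the required chain.
\end{proof}

\section{Strong localization and polynomial density}

We now prove Theorem \ref{strong}.

\subsection{Proof of (a)} Each of the two conditions implies (P): the first by Theorem \ref{main}, the second trivially. Under (P), the first condition means that $\kappa=1$, that is, $\ho_\omega=\{0\}$. It remains to use Lemma \ref{rank}(b).

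\subsection{Necessity in (b)} Under strong localization there is one attraction set, so $\kappa=1$ and the polynomials are dense. Apply the proof of Proposition \ref{hs} to $F=A/q$, where $q=\prod_{j\le k}(z-t_j)$. Here $z_n=t_n$, $x_n=\mu_n^{1/2}q(t_n)$, and $\NN\setminus J$ is finite. Thus \eqref{rows}, together with $V\le3/2$, gives \eqref{sep} for $M=2k$.

\subsection{Sufficiency in (b)} Put $r_n=\frac13\min(d_n,|t_n|^{-1})$, $D_n=D(t_n,r_n)$ and $\Sigma=\CC\setminus\bigcup_nD_n$. The numbers $\mu_n|t_n|^Mr_n^{-2}$ are bounded for each $M$, by \eqref{sep} and since the polynomials lie in $L^2(\mu)$. If $t_m$ is a point of $T$ nearest to $z$, then $|t_m-t_n|\le2|z-t_n|$ for all $n$. Hence
$$
\sup_{z\in\Sigma}\sum_n\frac{\mu_n|t_n|^M}{|z-t_n|^2}<\infty\qquad\text{for every } M.
$$
For $F\ne0$ there is, by density, a least $k$ with $\ell_k(F)\ne0$. Then
\begin{equation}\label{asym}
\frac{z^{k+1}F(z)}{A(z)}=\sum_n\frac{a_n\mu_n^{1/2}t_n^k\,z}{z-t_n}=\ell_k(F)+\sum_n\frac{a_n\mu_n^{1/2}t_n^{k+1}}{z-t_n}.
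\end{equation}
By the Cauchy--Schwarz inequality the last series converges uniformly on $\Sigma$, so it tends to zero as $z\to\infty$ in $\Sigma$. Thus $F$ has finitely many zeros in $\Sigma$. By Rouch\'e's theorem, it has exactly one zero in $D_n$ for large $n$. \qed

\section{Examples}

\subsection{Proof of Theorem \ref{converse}}
{\bf Step 1.} We construct a well-ordering $\lhd$ of $\NN$ whose tails $\{t_j:j\rhd n\}$ are, up to finite sets, exactly the members of the given chain $\{T_\xi\}_{\xi<\kappa}$.

List the ordinals below $\kappa$ as $\xi_1=0,\xi_2,\dots$. In this order, intersect each $T_{\xi}$ with the already treated sets $T_\eta$, $\eta<\xi$, and add to it the already treated sets $T_\eta$, $\eta>\xi$. Each set changes by finitely many points, and the family becomes decreasing. Put
$$
h(n)=\max\{\xi_i:\ i\le n,\ t_n\in T_{\xi_i}\}.
$$
If there is a largest ordinal below $\kappa$, redefine $h(1)$ to be this ordinal. Then $\{t_n:h(n)\ge\xi\}$ differs from $T_\xi$ by a finite set, and $h$ takes every value $\xi<\kappa$. Order $\NN$ lexicographically by the pairs $(h(n),n)$. The tail after $n$ is $T_{h(n)}$ up to a finite set, as required.

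{\bf Step 2.} Fix $\eps>0$ so small that the closed annuli $\{||z|-|t_n||\le\eps|t_n|\}$ are disjoint. Put $\Delta_n=D(t_n,\eps|t_n|)$ and $\Delta=\bigcup_n\Delta_n$. For $I\subset\NN$ let $A_I(z)=\prod_{j\in I}(1-z/t_j)$. We may assume that $A=A_\NN$. There is $c>0$, independent of $I$, such that
\begin{equation}\label{lac}
|A_I(z)|\ge c\prod_{j\in I}(1+|z/t_j|),\qquad z\notin\bigcup_{j\in I}\Delta_j.
\end{equation}
Indeed, each ratio $|1-z/t_j|/(1+|z/t_j|)$ is at least $\eps/(2+\eps)$ and at least $1-2\min(|z/t_j|,|t_j/z|)$, and the sum of these minima is bounded by lacunarity. Define
$$
B_n=A_{\{j:\,j\unlhd n\}},\qquad B_n^-=A_{\{j:\,j\lhd n\}},\qquad\mu_n=\frac{|t_n|}{|B_n^-(t_n)|^2}.
$$
Then $\mu_n\lesssim|t_n|$, so $\sum_n\mu_n|t_n|^{-2}<\infty$.

Each function $A/B_n$ belongs to $\ho$. Indeed, $1/B_n\to0$ at infinity outside $\Delta$, so by Cauchy's formula it is the sum of its principal parts. By \eqref{lac}, the corresponding coefficients satisfy
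$$
|a_m|=\frac1{\mu_m^{1/2}|B_n'(t_m)|}=\frac{|t_m|^{1/2}}{|A_{\{j:\,m\lhd j\unlhd n\}}(t_m)|}\lesssim\frac{|t_n|}{|t_m|^{1/2}},\qquad m\lhd n,
$$
and so are square summable. Thus every tail is a zero set.

{\bf Step 3.} For $z\notin\Delta$ we have a Newton type expansion
\begin{equation}\label{newton}
\frac1{z-t_m}=-\sum_{n\unlhd m}\frac{B_n^-(t_m)}{t_nB_n(z)}.
\end{equation}
If all indices are restricted to $\{1,\dots,L\}$ with $L\ge m$, this follows by summing the telescoping identity
$$
\frac{B_n(t_m)}{B_n(z)}-\frac{B_n^-(t_m)}{B_n^-(z)}=\frac{(z-t_m)B_n^-(t_m)}{t_nB_n(z)}.
$$
For fixed $m$ the terms in \eqref{newton} are $O(1/|t_n|)$ uniformly in $L$, so we may let $L\to\infty$.

By \eqref{lac}, for every $n$,
$$
\sum_{m\unrhd n}\mu_m^{1/2}|B_n^-(t_m)|=\sum_{m\unrhd n}\frac{|t_m|^{1/2}}{|A_{\{j:\,n\unlhd j\lhd m\}}(t_m)|}\lesssim\sum_m\frac{|t_m|^{1/2}}{1+|t_m/t_n|}\lesssim|t_n|^{1/2}.
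$$
So we may substitute \eqref{newton} into \eqref{def} and change the order of summation. For any $F\in\ho$ this gives
$$
\frac{F(z)}{A(z)}=\sum_n\frac{b_n}{B_n(z)},\quad z\notin\Delta,\qquad|b_n|\lesssim\|F\|\,|t_n|^{-1/2}.
$$
Let $F\ne0$ and let $k$ be the $\lhd$-least index with $b_k\ne0$. By \eqref{lac} and dominated convergence,
$$
\frac{F(z)B_k(z)}{A(z)}=b_k+\sum_{n\rhd k}\frac{b_n}{A_{\{j:\,k\lhd j\unlhd n\}}(z)}\longrightarrow b_k,\qquad z\to\infty,\ z\notin\Delta.
$$
Thus (L2) holds, and $\ho$ has the localization property by the first part of Theorem \ref{forms}(c). By Rouch\'e's theorem, for large $j$ the function $F$ has one zero in $\Delta_j$ if $j\rhd k$, and none otherwise. So $T_F$ is a tail up to a finite set. \qed

\subsection{Sequences which are not power separated}\label{exsep}
We complete the proof of Theorem \ref{forms}(c). Let $T$ not be power separated. We choose by induction a new enumeration $\{t_k\}$ of $T$, masses $\mu_k$ and points $w_k\notin T$. At step $k$ there is $\eps_k\in(0,2^{-k-2})$, depending only on the previous choices, such that for any $t_k\in T$ the inequality
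\begin{equation}\label{small}
\mu_k|t_k|^{2k}\le\eps_k
\end{equation}
implies
\begin{equation}\label{small2}
\mu_k|p(t_k)|^2\le2^{-k},\qquad\mu_k|t_k|^{2k}\Big|\frac{w_j}{w_j-t_k}\Big|^2\le2^{-k}.
\end{equation}
Here $j<k$, and $p$ is any fundamental Lagrange polynomial for the nodes $t_1,\dots,t_l$ with $l<k$.

For odd $k$, let $t_k$ be an unused point of least modulus and choose $\mu_k$ satisfying \eqref{small}. For even $k$, choose distinct $t_k,t_k'\in T$ such that $|t_k|>4\max_{j<k}|t_j|$ and $\mu_k:=|t_k-t_k'|^2$ satisfies \eqref{small}. This is possible because $T$ is not power separated. In both cases, finally choose $w_k$ with $|w_k|>2\max_{j\le k}|t_j|$. Then the second inequality in \eqref{small2} holds for $j\ge k$ as well.

The polynomials lie in $L^2(\mu)$. They are dense, since by \eqref{small2} the fundamental polynomials converge, as $l\to\infty$, to the indicators of the points of $T$. Let $F\ne0$ and let $\ell_k(F)$ be its first nonzero moment. The first equality in \eqref{asym}, \eqref{small2} and dominated convergence give $w_j^{k+1}F(w_j)/A(w_j)\to\ell_k(F)$. So (L2) holds with the set $\{w_j\}$.

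On the other hand, consider
$$
F(z)=\frac{A(z)}{z-t_1}\prod_{k\text{ even}}\frac{z-t_k'}{z-t_k}.
$$
The points $t_k$ with even $k$ are lacunary, and $|t_k-t_k'|=\mu_k^{1/2}\le1$. Hence each partial product is a linear combination of $e_1$ and the $e_k$ with even $k$, and its coefficients are $O(1/|t_k|)$ uniformly. So the partial products are bounded in $\ho$, and $F\in\ho$. Every $t_k'$ is a multiple zero of $F$. Thus (L4) and (L1) fail. \qed

\begin{remark}
For very dense $T$, condition (P) does not imply (L2), so the thin sets in Theorem \ref{main} must be allowed to depend on the function. For $k\ge2$, spread a mass $\eps_k$ equally over the points of a square lattice of mesh $h_k$ in the annulus $\{k\le|z|<k+1\}$. Choose $\eps_k$ first, so small in terms of the previous annuli that the argument with Lagrange polynomials above gives polynomial density. Then choose $h_k$ so small that $\sum_n\mu_n|w-t_n|^{-2}\ge1$ throughout the annulus. This is possible because these lattice sums grow at least like $\log(1/h_k)$, uniformly in $w$. The normalized reproducing kernels of $\ho$ then satisfy $|\langle e_n,k_w\rangle|\le\mu_n^{1/2}/|w-t_n|$ for $|w|\ge2$, so they tend weakly to zero as $w\to\infty$. As in Lemma \ref{major}, every unbounded set contains infinitely many zeros of some nonzero $F\in\ho$.
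\end{remark}

\end{document}
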